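\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\SL{{\rm SL}}
\def\PGL{{\rm PGL}}
\def\tr{{\rm tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\proof}{{\it Proof.}\ }
\newcommand{\qed}{\hfill $\Box$\medskip}

\begin{document}

\title{On the invariants of faithful representations of SL(3)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The field of invariants of any representation of $\SL(2)$ is rational,
by a theorem of Bogomolov and Katsylo. We prove the same for every
faithful representation of $\SL(3)$, with no restriction on its
dimension. This includes ternary octics, and it gives Katsylo's
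conjecture on generically free representations for the group $\SL(3)$.
The main tool is a class of linear covariants, which we construct from
configurations of four flags, five points and seven points in the plane.
\end{abstract}

\section*{Introduction}

We work over $\C$, and all representations are algebraic and finite
dimensional. A field is called \emph{rational} if it is purely
transcendental over $\C$. Let $E=\C^3$ and $G=\SL(E)$. The irreducible
representation $V(p,q)$ of $G$ is the subspace of
$S^pE\otimes S^qE^\vee$ spanned by the \emph{pure vectors}
\[
x^p\otimes\xi^q,\qquad x\in E,\quad \xi\in E^\vee,\quad \xi(x)=0 .
\]
It is faithful if and only if $p\not\equiv q \pmod 3$.

It is an old problem to decide whether the field of invariants of a
representation of a connected group is rational; see \cite{Do} for a
survey. For $\SL(2)$ the answer is always positive (\cite{Ka84},
\cite{BK}). For a generically free representation of $\SL(3)$ the field
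becomes rational after adding some variables, and the difficulty is to
remove them. The case studied most is that of ternary forms. By work of
Shepherd-Barron \cite{SB}, Katsylo \cite{Ka89}, \cite{Ka96}, and
B\"ohning, von Bothmer and Kr\"oker \cite{BB}, \cite{BBK}, the moduli
space of plane curves of degree $d$, and hence the field $\C(S^dE)^G$,
is rational outside a list of fifteen degrees. Those prime to $3$ are
\begin{equation}\label{E:list}
d=7,\ 8,\ 11,\ 14,\ 16,\ 20,\ 23,\ 26,\ 32 .
\end{equation}
For $V(p,q)$ with $pq\ne0$ we know only of isolated cases in the
literature.

Here we solve the problem for all faithful representations.

\begin{theorem}\label{T:main}
Let $V$ be a faithful representation of $G=\SL(3)$, not necessarily
irreducible. Then $\C(V)^G$ is rational.
\end{theorem}

In particular the field of invariants of ternary forms is rational in
all the degrees (\ref{E:list}). It also follows that two generically
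free representations of $\SL(3)$ of the same dimension are equivariantly
birational (Corollary \ref{C:katsylo}).

By a \emph{linear covariant} of $V=V(p,q)$ we mean a homogeneous
$G$-equivariant polynomial map $c$ from $V$ to $E$ or to $E^\vee$. We
call it \emph{multiaffine} if $c(f+te)$ has degree at most one in $t$,
for every $f\in V$ and every pure vector $e$. We show that a single
nonzero multiaffine linear covariant is enough to make $\C(V)^G$
rational (Prop. \ref{P:criterion}). The idea of using covariant
equations which are linear along a space of vectors of high weight is
due to Shepherd-Barron \cite{SB}, and it was developed in \cite{BB}.
There one needs $d$ to be large, and one has to verify that a certain
matrix has maximal rank. In our setting there is only one equation, and
its nondegeneracy is automatic. This is why small representations can be
reached, by means of the following result.

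\begin{theorem}\label{T:cov}
Let $V$ be a faithful irreducible representation of $G$, different from
$S^dE$ and $S^dE^\vee$ for $d=1,2,4,5,10$. Then $V$ has a nonzero
multiaffine linear covariant of degree $4$, $5$ or $7$.
\end{theorem}

Theorem \ref{T:main} concerns the quotient of $V$. For the quotient of
$\P(V)$ it gives rationality after multiplication by $\P^1$, and we do
not prove that the moduli space of plane octics is itself rational. We
also say nothing about representations of $\PGL(3)$, which have no
linear covariants.

The paper has four sections.

\noindent In the first one we state the known results that we use, and
we prove that certain actions of the stabilizer of a point of $\P^2$ are
generically free.

\noindent In the second one we recall the symbolic description of
covariants and we construct those needed for Theorem \ref{T:cov}.

\noindent The rationality criterion and the proofs of the two theorems
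are in the third section. The last one gives the applications.

\section{Rational quotients and the stabilizer of a point}\label{S:quot}

An action is \emph{generically free} if the general point has trivial
stabilizer. We will use the following results.

\begin{theorem}\label{T:known}
\begin{itemize}
\item[(i)] {\rm \cite{Mi}} The field of invariants of a group of
triangular matrices, acting linearly, is rational.

\item[(ii)] {\rm \cite{Ka84}, \cite{BK}} The field of invariants of
every representation of $\SL(2)$ is rational.

\item[(iii)] $\C(\P(S^dE))^G$ is rational for $d=4$ {\rm \cite{Ka96}},
for $d=5$ {\rm \cite{SB}} and for $d=10$ {\rm \cite{BBK}}.

\item[(iv)] {\rm (No-name lemma, \cite{BK}, \cite{CGR})} Let a linear
algebraic group $\Pi$ act generically freely on an irreducible variety
$X$. Then every $\Pi$-equivariant vector bundle on $X$ has, over a dense
open set, a frame of invariant sections.
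\end{itemize}
\end{theorem}

Part (iv) applies also to a surjection $\pi\colon M\to M'$ of
representations of $\Pi$, not necessarily split, when $M'$ is
generically free. Indeed the bundle on $M'$ with fibre
$\{(v,t)\in M\oplus\C:\pi(v)=tw\}$ at $w$ has an invariant rational
section with $t\ne0$, and then $v/t$ is an equivariant rational section
of $\pi$. Together with an invariant frame of $M'\times\ker\pi$, this
gives invariant affine coordinates on the general fibre of $\pi$. In
particular $\C(M)^\Pi$ is purely transcendental over $\C(M')^\Pi$, of
degree $\dim\ker\pi$.

We also use the slice principle: if $X\dashrightarrow\Pi/\Pi'$ is
equivariant with irreducible fibre $X'$, then
$\C(X)^\Pi=\C(X')^{\Pi'}$.

\begin{lemma}\label{L:cone}
If $\dim V>8$ then $\C(V)^G=\C(\P(V))^G(t)$, with $t$ transcendental.
\end{lemma}

\proof Since $G$ has no characters, $\C(V)^G$ is generated by
homogeneous invariant polynomials, and some of them are not constant.
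Take for $t$ a homogeneous rational invariant of least positive degree.
\qed

Let $e_1,e_2,e_3$ be the standard basis of $E$, and let $E_{ij}$ be the
elementary matrices. Denote by $P\subset G$ the stabilizer of the line
$\C e_1$, by $\overline P$ its image in $\PGL(3)$, and by $A\subset P$
the stabilizer of the vector $e_1$.

When $V=V(p,q)$ is faithful, we denote by $\Gamma$ and $\Gamma_P$ the
images of $G\times\C^*$ and $P\times\C^*$ in ${\rm GL}(V)$, where $\C^*$
acts by scalars. Choose an integer $k$ with $k(p-q)\equiv1\pmod3$. If
$(g,t)$ acts on $E$ by $t^kg$, then $E$ becomes a representation of
$\Gamma$.

\begin{lemma}\label{L:one}
Let $\Pi$ be $A$ or $\Gamma_P$, and let $M$ be a generically free
representation of $\Pi$. Then $\C(M)^\Pi(y)$ is rational, where $y$ is a
new variable.
\end{lemma}

\proof The group $\Pi$ acts linearly on the plane
$e_1^\perp\subset E^\vee$. It is transitive on $\P(e_1^\perp)$, with
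connected solvable stabilizer $\Pi'$. By the no-name lemma
\[
\C(M)^\Pi(y)\cong\C(M\times\P(e_1^\perp))^\Pi=\C(M)^{\Pi'} ,
\]
and Theorem \ref{T:known}(i) applies by the Lie--Kolchin theorem.
\qed

In $V=V(p,q)$ consider the $P$-stable subspaces
\[
L=e_1^p\otimes S^q(e_1^\perp),\qquad
L'=\begin{cases}L&\text{if }q\ge1,\\ e_1^{p-1}E&\text{if }q=0.\end{cases}
\]
Note that $L\subset L'$ and $\dim L=q+1$.

\begin{definition}
The representation $V(p,q)$ is \emph{large} if $p+q\ge5$, or if $pq\ne0$
and $p+q\ge3$.
\end{definition}

Thus the irreducible representations which are not large are the adjoint
one and $S^dE$, $S^dE^\vee$ for $d\le4$.

\begin{prop}\label{P:free}
Let $V=V(p,q)$ be large, not necessarily faithful. Then $\PGL(3)$ acts
generically freely on $\P(V)$, and $\overline P$ acts generically freely
on $\P(V/L')$.
\end{prop}

\proof Restrict $V$ to the copy of $\SL(2)$ acting on
$\langle e_1,e_2\rangle$. By the branching rule $V$ has a basis of
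weight vectors which splits into Jordan strings for $E_{12}$, of lengths
$i+j+1$ with $0\le i\le p$, $0\le j\le q$. The weight vectors of $L$ can
be taken as the highest vectors of strings of lengths
$p+1,\dots,p+q+1$. So for $q\ge1$ the strings of $V/L'$ are obtained by
shortening these by one. For $q=0$ the four longest strings of $V/L'$
have lengths $p-1,p-1,p-1,p-2$. It follows that in all cases $V$ has
five strings of lengths at least $2,2,3,3,4$, and $V/L'$ has four
strings of lengths at least $2,2,3,3$.

A nontrivial stabilizer contains an element $g\ne1$ which is unipotent
or of prime order. We bound the codimension of the eigenspaces of a lift
of $g$ to $G$.

Let $g$ be unipotent. The closure of the orbit of $[\log g]$ in
$\P(\mathfrak{sl}_3)$, under either group, contains a point fixed by the
upper triangular group. This point is $[E_{13}]$, which is conjugate to
$[E_{12}]$ under $P$. Hence the rank of $g-1$ is at least that of
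$E_{12}$, and a string of length $m$ contributes $m-1$ to the
codimension.

Let $g$ have prime order $r$. After conjugation it is represented by
${\rm diag}(g_1,g_2,g_3)$, with $g_1/g_2$ of order $r$. Then a string of
length $m$ contributes at least $m-\lceil m/r\rceil$ to the codimension
of each eigenspace.

The two groups have dimensions $8$ and $6$. In both of them centralizers
have dimension at least $2$, because this holds in a Borel subgroup. An
involution of $\overline P$ centralizes a maximal torus and a root
subgroup. We obtain the following bounds:
\[
\begin{array}{l|ccc}
&\text{unipotent}&r\ge3&r=2\\ \hline
\text{codimension in }V\ \ge&9&8&6\\
\text{dimension of the class in }\PGL(3)\ \le&6&6&4\\ \hline
\text{codimension in }V/L'\ \ge&6&6&4\\
\text{dimension of the class in }\overline P\ \le&4&4&3
\end{array}
\]
Therefore the points fixed by some conjugate of $g$ lie in a proper
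closed subset. Only countably many conjugacy classes occur, so a very
general point has trivial stabilizer. The set of such points is
constructible, hence it contains a dense open set.
\qed

\section{The symbolic representation of linear covariants}\label{S:symb}

A \emph{flag} will be a pair $z=(x,\xi)\in E\times E^\vee$ with
$\xi(x)=0$. The polynomial functions of bidegree $(p,q)$ on the variety
of flags form the dual of $V(p,q)$. Hence, by polarizing and evaluating
on pure vectors, a linear covariant of $V(p,q)$ of degree $n$ is the
same as a $G$-equivariant polynomial map $\sigma(z_1,\dots,z_n)$, with
values in $E$ or $E^\vee$, which is symmetric and has bidegree $(p,q)$
in each flag. We call $\sigma$ its \emph{symbol}, and $(p,q)$ the
\emph{weight} of $\sigma$. Invariants correspond in the same way to
scalar symbols.

Since pure vectors span $V(p,q)$, a covariant is multiaffine if and only
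if its symbol vanishes for $z_1=z_2$. The variety of flags is
irreducible, so multiplication of symbols gives the following.

\begin{lemma}\label{L:mult}
Assume that $V(p,q)$ has a nonzero multiaffine linear covariant of
degree $n$, and that $V(p',q')$ has a nonzero invariant of degree $n$.
Then $V(p+p',q+q')$ has a nonzero multiaffine linear covariant of degree
$n$.
\end{lemma}

We write $[a\,b\,c]$ for the determinant of three vectors.

\begin{prop}\label{P:four}
$V(2,1)$ and $V(1,3)$ have nonzero multiaffine linear covariants of
degree $4$.
\end{prop}

\proof Given four flags put $X_i=x_i\otimes\xi_i\in\mathfrak{sl}(E)$, so
that $X_i^2=0$. Let $s_m$ denote the alternating sum of the $m!$
products of $m$ matrices. If $a<b<c$ are the indices different from $i$,
set
\[
D_i=(-1)^i[x_ax_bx_c],\quad
\Delta_i=(-1)^i[\xi_a\xi_b\xi_c],\quad
Y_i=(-1)^is_3(X_a,X_b,X_c).
\]
A permutation of the flags permutes each of these three families and
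multiplies it by the sign. Hence
\[
\sigma_1=\sum_{i=1}^4\tr(X_iY_i)\,D_i\,x_i,\qquad
\sigma_2=\sum_{i=1}^4\tr(Y_i)\Big(\prod_{j\ne i}\Delta_j\Big)x_i
\]
are symbols, of weights $(2,1)$ and $(1,3)$.

Let $z_1=z_2$. Then $D_3=D_4=\Delta_3=\Delta_4=0$, so $\sigma_2=0$.
Moreover, with $X=X_1=X_2$, the relation $X^2=0$ reduces both
$\tr(X_1Y_1)$ and $\tr(X_2Y_2)$ to
$\pm\big(\tr(XX_3XX_4)-\tr(XX_4XX_3)\big)=0$. So $\sigma_1=0$ as well.

For four general vectors the only linear relation is $\sum D_ix_i=0$. If
$\sigma_1$ were identically zero, the four functions $\tr(X_iY_i)$ would
therefore be equal. Their sum is $-\tr\,s_4(X_1,\dots,X_4)$, which
vanishes because a $4$-cycle is odd. So they would all be zero. But for
$(X_1,\dots,X_4)=(E_{21},E_{12},E_{23},E_{32})$ we have $Y_1=-E_{12}$
and $\tr(X_1Y_1)=-1$.

For $\sigma_2$, let $\xi_1,\xi_2,\xi_3$ be the coordinate forms and
$\xi_4$ their sum. Take $x_1=e_3$, $x_2=e_1$, $x_3=e_2$ and
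$x_4=(a,b,c)\ne0$ with $a+b+c=0$. Then
\[
(\Delta_i)=(-1,-1,-1,1),\qquad (\tr\,Y_i)=(-3c,-3a,-3b,3),
\]
and $\sigma_2=-6x_4\ne0$.
\qed

For $S^dE$ a symbol is a function of $n$ vectors $x_i\in E$. In degree
five we obtain symbols from binary quintics, using the conic through
five points.

\begin{prop}\label{P:five}
For $d=7,11,16$ the representation $S^dE$ has a nonzero multiaffine
linear covariant of degree $5$.
\end{prop}

\proof Any linear covariant of degree $5$ is multiaffine when $d>2$.
Indeed, under ${\rm diag}(\lambda^2,\lambda^{-1},\lambda^{-1})$ a
product of five monomials of degree $d$, two of which are $e_1^d$, has
weight at least $4d-3d=d$, while the weights of $E$ and $E^\vee$ are at
most $2$. So it suffices to construct a nonzero symbol.

Let $U=\langle u,v\rangle$ have dimension two, and let
$\langle\ ,\ \rangle$ be the $\SL(U)$-invariant pairing on $S^2U$.
Suppose that $x_1,\dots,x_5$ are three by three independent. They lie on
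a unique conic, which is smooth. Hence $x_i=g(t_i^2)$ for an isomorphism
$g\colon S^2U\to E$ and vectors $t_i\in U$. These data are unique up to
the signs of the $t_i$ and the substitutions
\begin{equation}\label{E:subst}
(g,t_i)\longmapsto(g\circ(S^2h)^{-1},\,ht_i),\qquad h\in{\rm GL}(U).
\end{equation}
Put $\Phi=t_1\cdots t_5$, and let $Q\colon S^5U\to S^2U$ be a nonzero
covariant of degree $2d$. Define
\[
\sigma=\begin{cases}
(\det g)^{(5d-1)/3}\,g(Q(\Phi))\in E&\text{if }d\equiv2\pmod3,\\[2pt]
(\det g)^{(5d+1)/3}\,\langle Q(\Phi),g^{-1}(\cdot)\rangle\in E^\vee
&\text{if }d\equiv1\pmod3.
\end{cases}
\]
We have $Q(h\Phi)=(\det h)^{5d-1}hQ(\Phi)$ and $\det S^2h=(\det h)^3$,
and $h$ multiplies the pairing by $(\det h)^2$. So $\sigma$ is unchanged
by (\ref{E:subst}), and also by the signs. It is therefore a nonzero
symmetric equivariant rational map, of degree $d$ in each $x_i$. Its
only possible poles are the divisors $[x_ix_jx_k]=0$, and we will choose
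$Q$ so that there are none.

Consider the arcs
\[
x_i=(1,\epsilon a_i^2,a_i)\quad(i=1,2,3),\qquad
x_i=(\epsilon a_i^2,1,a_i)\quad(i=4,5).
\]
Up to ${\rm GL}(E)$ and rescaling of the vectors, their centres
$\epsilon=0$ include the general point of the divisor $[x_1x_2x_3]=0$.
So it is enough that $\sigma$ stay bounded along them. We can take
\[
g(u^2)=e_1,\qquad g(v^2)=\epsilon e_2,\qquad g(2uv)=e_3,
\]
and then
\[
\Phi=\epsilon^{-1}\Phi_\epsilon,\qquad
\Phi_\epsilon=\prod_{i\le3}(u+a_iv)\prod_{i\ge4}(\epsilon a_iu+v).
\]
Thus $\sigma$ is a polynomial as soon as the following estimates hold:
\[
\begin{array}{ll}
d=11:&Q(\Phi_\epsilon)=O(\epsilon^4),\\
d=16:&Q(\Phi_\epsilon)=O(\epsilon^6),\\
d=7:&Q(\Phi_\epsilon)=O(\epsilon^2)\ \text{ and }\
\langle Q(\Phi_\epsilon),v^2\rangle=O(\epsilon^3).
\end{array}
\]
The discriminant $\delta$ of the binary quintic has degree $8$, and
$\delta(\Phi_\epsilon)=O(\epsilon^2)$. A minimal system of generators
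for the covariants of the quintic contains an invariant $I_4$ of degree
$4$ and quadratic covariants $Q_2,Q_6,Q_8$ of degrees $2,6,8$
(\cite{GY}, Chapter VII). For $d=11$ we take $Q=\delta^2Q_6$, and for
$d=16$ we take $Q=\delta^3Q_8$.

For $d=7$ let $R$ be a linear combination of the two independent
covariants $Q_6$ and $I_4Q_2$, and write
$\Phi_0=v^2(\gamma_0u^3+\gamma_1u^2v+\gamma_2uv^2+\gamma_3v^3)$. Up to a
constant, $\langle R(\Phi_0),v^2\rangle$ is the coefficient of $u^2$ in
$R(\Phi_0)$. As a polynomial in the $\gamma_j$ it has degree $6$, it is
isobaric of weight $14-12=2$, and it is invariant under
$u\mapsto u+av$. Hence it is a multiple of
$\gamma_0^4(3\gamma_0\gamma_2-\gamma_1^2)$, and so it vanishes
identically for some $R\ne0$. Then $Q=\delta R$ satisfies both
estimates.
\qed

For octics we use seven points. Their Hilbert--Burch matrix is classical
(see for example \cite{OS}), and the way of recovering it from a skew
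form is the one used for quintics in \cite{OO}.

\begin{prop}\label{P:seven}
$S^8E$ has a nonzero multiaffine linear covariant of degree $7$.
\end{prop}

\proof Let $T$ be the space of quadratic maps $s\colon E\to E$, modulo
those of the form $x\mapsto\ell(x)x$. It has dimension $15$. For
$x\in E$ consider the decomposable $2$-form
\[
\omega_x(s,s')=[x\ s(x)\ s'(x)]
\]
on $T$. It has degree $5$ in $x$, and for $x\ne0$ its kernel is
$\{s:s(x)\in\C x\}$. For $Z=(x_1,\dots,x_7)$ put
\[
s_Z=\omega_{x_1}\wedge\dots\wedge\omega_{x_7}\in
\textstyle\bigwedge^{14}T^\vee\cong T .
\]
This is symmetric in the $x_i$, and it vanishes for $x_1=x_2$.

Next let $S(a,b,c,d)=[abc][abd][acd][bcd]$, the symbol of the Aronhold
invariant, and define
\[
H_Z=\sum_{i<j<k}[x_ix_jx_k]^2\;S(Z\setminus\{x_i,x_j,x_k\})\;
x_ix_jx_k\ \in S^3E .
\]
This is symmetric, of degree $3$ in each $x_i$. For $w\in E$ let
$\sigma(Z)(w)$ be the pairing of $H_Z$ with the cubic form
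$x\mapsto[w\ x\ s_Z(x)]$. Then $\sigma$ is a symbol of weight $(8,0)$,
with values in $E^\vee$, which vanishes for $x_1=x_2$. We have to show
that $\sigma\ne0$.

The ideal of seven general points is generated by three cubics, the
minors of a $2\times3$ matrix with rows $x$ and $s(x)$, for some
$s\in T$. The row $x$ is their only linear syzygy. Suppose that
$s'(x_i)\in\C x_i$ for all $i$. The components of $x\wedge s'(x)$ belong
to the ideal and satisfy the same syzygy, so $x\wedge s'(x)$ is a
constant multiple of $x\wedge s(x)$. Hence $s'\in\C s$ in $T$. The
fourteen conditions $s'(x_i)\in\C x_i$ are therefore independent, and
$s_Z$ is a nonzero multiple of $s$. Consequently the forms
$[w\ x\ s_Z(x)]$ are all the cubics through a general $Z$.

It is now enough to find one $Z$ which imposes independent conditions on
cubics, and a cubic through $Z$ whose pairing with $H_Z$ is not zero.
Take four points $(1,a_i,0)$, with $a_1,\dots,a_4$ distinct and
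positive, and the three points $(0,0,1)$, $(1,0,1)$, $(0,1,1)$. No five
of them are collinear, so the conditions are independent. In coordinates
$(X_1,X_2,X_3)$ the cubic $X_3(X_1^2-X_1X_3)$ contains $Z$.

A term of $H_Z$ vanishes if the triple, or its complement, contains
three of the first four points. So we need only the triples made of two
of the first four points and one of the last three. Summing first over
the latter, we find that the pairing is a positive multiple of
\[
\sum_{1\le i<j\le4}(a_i-a_j)^2(a_k-a_l)^2
\big(1+a_ka_l+(1+a_k)(1+a_l)\big),
\]
where $\{k,l\}$ is the complement of $\{i,j\}$ in $\{1,2,3,4\}$. All the
terms are positive.
\qed

\section{The rationality criterion and the proofs of the theorems}\label{S:proofs}

\emph{Proof of Theorem \ref{T:cov}.} The outer automorphism of $G$
exchanges $V(p,q)$ and $V(q,p)$, so we may treat either of them.

Suppose that $pq\ne0$ and $p-q\equiv1\pmod3$. The representations
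$V(1,1)$, $V(3,0)$, $V(0,3)$ have nonzero invariants of degree $4$,
namely $(\tr X^2)^2$ and the Aronhold invariants. Their weights generate
the semigroup of all $(p',q')$ with $p',q'\ge0$ and
$p'\equiv q'\pmod3$. This semigroup contains $(p,q)-(2,1)$ if $p\ge2$,
and $(p,q)-(1,3)$ if $p=1$. We conclude by Prop. \ref{P:four} and Lemma
\ref{L:mult}.

Now let $V=S^dE$. For $n=5$ and $n=7$ ternary sextics have a nonzero
invariant of degree $n$. Its symbol is the sum, over all orderings of
the vectors, of
\[
\prod_{i\in{\mathbb Z}/n}[x_ix_{i+1}x_{i+2}]^2 ,
\]
which is positive on general real vectors. By Lemma \ref{L:mult} and
Propositions \ref{P:five} and \ref{P:seven}, the theorem holds for
$d=d_0+6j$ with $d_0\in\{7,8,11,16\}$ and $j\ge0$. These are all the
degrees prime to $3$ other than $1,2,4,5,10$.
\qed

\begin{prop}\label{P:criterion}
Let $V=V(p,q)$ be faithful and large. If $V$ has a nonzero multiaffine
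linear covariant $c$, then $\C(V)^G$ is rational.
\end{prop}

\proof Using the outer automorphism we may assume that $c$ takes values
in $E^\vee$. The greatest common divisor of its components is an
invariant, and dividing by it preserves multiaffinity. So we may assume
that the components are coprime. Then the incidence variety
\[
I=\{(f,[x]):c(f)(x)=0\}\subset V\times\P(E)
\]
is irreducible. We compute $\C(I)^\Gamma$ by means of the two
projections.

Over the open set $c\ne0$ of $V$, the variety $I$ is the
projectivization of the $\Gamma$-equivariant vector bundle $\ker c$, of
rank two. By Prop. \ref{P:free} the group $\Gamma$ acts generically
freely on $V$. The no-name lemma and Lemma \ref{L:cone} give
\[
\C(I)^\Gamma\cong\C(\P(V))^G(t)\cong\C(V)^G .
\]
The fibre of $I$ over $[e_1]$ is the hypersurface $H\subset V$ defined
by $h(f)=c(f)(e_1)$. It is irreducible, because $I=G\times^PH$ and $P$
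is connected. Hence
\begin{equation}\label{E:slice}
\C(V)^G\cong\C(H)^{\Gamma_P}.
\end{equation}

We claim that the derivative $\partial_eh$ is not identically zero for
some pure vector $e=e_1^p\otimes\xi^q\in L$. Otherwise, by polarization
and equivariance, the symbol of $c$ satisfies
$\sigma(z_1,\dots,z_n)(x_1)=0$. By symmetry it then annihilates all of
$x_1,\dots,x_n$. For $n\ge3$ this forces $\sigma=0$. The cases $n\le1$
do not occur, by Schur's lemma. For $n=2$ we get
$\sigma=\rho\cdot[x_1\,x_2\ \cdot\ ]$, where $\rho$ is an antisymmetric
rational invariant of two flags. The general orbits of pairs of flags
are separated by $\xi_1(x_2)$ and $\xi_2(x_1)$, as one sees by
completing $x_1,x_2$ to a unimodular basis with a vector of
$\ker\xi_1\cap\ker\xi_2$. By homogeneity $\rho$ is then a multiple of
$(\xi_1(x_2)\xi_2(x_1))^q$, which is symmetric. So again $\sigma=0$, and
the claim is proved.

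Put $W=V/L$. By Prop. \ref{P:free} the group $\Gamma_P$ acts generically
freely on $V/L'$, hence on $W$. By the no-name lemma the graphs of the
equivariant rational maps $\xi\colon W\dashrightarrow\P(e_1^\perp)$
cover a dense open set of $W\times\P(e_1^\perp)$. Each of these maps
defines an equivariant line subbundle
\[
w\longmapsto\C\cdot e_1^p\otimes\xi(w)^q
\]
of $W\times L$, over an open set. By the claim we can choose $\xi$ so
that the derivative of $h$ along this subbundle is not identically zero.
Choose an invariant generator of the subbundle and complete it to an
invariant frame. As explained after Theorem \ref{T:known}, we obtain
invariant affine coordinates $y_0,\dots,y_q$ on the general fibre of
$V\to W$, such that $\partial/\partial y_0$ is a pure vector on each
fibre.

Since $c$ is multiaffine, $h\in\C(W)[y_0,\dots,y_q]$ has degree exactly
one in $y_0$. In particular $h$ is not a proper power. So it is an
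irreducible polynomial on $V$, and by Gauss's lemma it remains
irreducible over $\C(W)$. Solving $h=0$ for $y_0$ we find
$\C(H)=\C(W)(y_1,\dots,y_q)$, and therefore
\[
\C(H)^{\Gamma_P}=\C(W)^{\Gamma_P}(y_1,\dots,y_q).
\]
If $q\ge1$ then $W=V/L'$. If $q=0$ then $W\to V/L'$ has a kernel of
dimension two. In both cases $\C(H)^{\Gamma_P}$ is purely transcendental
of positive degree over $\C(V/L')^{\Gamma_P}$. It is rational by Lemma
\ref{L:one}, and (\ref{E:slice}) concludes the proof.
\qed

\emph{Proof of Theorem \ref{T:main}.} The centre $\mu_3$ of $G$ has
prime order, so $V$ has a faithful irreducible summand $V_1$. Write
$V=V_1\oplus W$. Up to the outer automorphism there are three cases.

\medskip\noindent
(a) $\dim V_1>6$. If $V_1$ or its dual is $S^dE$ with $d=4,5,10$, then
$\C(V_1)^G$ is rational by Theorem \ref{T:known}(iii) and Lemma
\ref{L:cone}. Otherwise $V_1$ is large, and the same follows from
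Theorem \ref{T:cov} and Prop. \ref{P:criterion}. Moreover $G$ acts
generically freely on $V_1$. This follows from Prop. \ref{P:free}, or,
for $d=4$, from the fact that a general plane quartic has no
automorphisms. By the no-name lemma $\C(V)^G$ is rational.

\medskip\noindent
(b) $V_1=S^2E$. The group $G$ has an open orbit in $\P(V_1)$, and the
stabilizer of a smooth conic $[q_0]$ is ${\rm SO}(3)\times\mu_3$. So
$\C(V)^G$ is the field of invariants of this group on $\C q_0\oplus W$.
Let $t$ be the coordinate on $\C q_0$, on which $\mu_3$ acts by a
nontrivial character. Multiplying the coordinates of each irreducible
summand of $W$ by a power of $t$, we make them $\mu_3$-invariant. Hence
$\C(V)^G\cong\C(W)^{{\rm SO}(3)}(t^3)$, which is rational by Theorem
\ref{T:known}(ii).

\medskip\noindent
(c) $V_1=E$. Then $\C(V)^G=\C(W)^A$, where $A=\SL(2)\ltimes N$ and
$N\cong\C^2$. There is nothing to prove if $W$ is trivial. Otherwise let
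$W_1$ be a nontrivial irreducible summand of $W$. By (a) and (b) we may
assume that $W_1$ is large, or that it is one of $E$, $\mathfrak{sl}_3$,
$E^\vee$, $S^3E^\vee$, $S^3E$.

If $W_1$ is large, then $A$ acts generically freely on $W_1/L'$ by Prop.
\ref{P:free}, because $A$ embeds in $\overline P$. The surjection
$W\to W_1/L'$ has nonzero kernel, and Lemma \ref{L:one} applies.

If $W_1=E$, then $A$ has an open orbit in $W_1$ with unipotent
stabilizer, and Theorem \ref{T:known}(i) applies.

If $W_1=\mathfrak{sl}_3$, a general pair
$(x,X)\in E\oplus\mathfrak{sl}_3$ gives a basis $x,Xx,X^2x$ of $E$. So
its stabilizer in $G$ is trivial, and its orbit is determined by the
three independent invariants $[x\ Xx\ X^2x]$, $\tr X^2$, $\tr X^3$. We
conclude by the no-name lemma.

In the remaining three cases the general $N$-orbit in $W_1$ contains
exactly one point of the following $\SL(2)$-stable subvariety. For
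$W_1=S^dE^\vee$, $d=1,3$, write a form as $\sum X_1^{d-j}f_j(X_2,X_3)$
and impose $f_1=0$. For $W_1=S^3E$ write an element as
$\sum e_1^{3-j}g_j(e_2,e_3)$. The group $N$ fixes $g_3$ and adds to
$g_2$ the linear combinations of the two partial derivatives of $g_3$.
For general $g_3$ these derivatives and the Hessian of $g_3$ are a basis
of the binary quadratics, as one checks for $g_3=e_2^3+e_3^3$. So we
impose $g_2=t\,{\rm Hess}(g_3)$, with $t\in\C$. Each time the resulting
slice of $W$ is $\SL(2)$-equivariantly birational to a representation of
$\SL(2)$, and Theorem \ref{T:known}(ii) applies.
\qed

\section{The birational classification of representations}\label{S:class}

Katsylo conjectured in \cite{Ka92} that two generically free
representations of a linear algebraic group are equivariantly birational
as soon as they have the same dimension. Reichstein and Youssin
\cite{RY} found counterexamples among finite groups. For $\SL(2)$ the
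conjecture follows from Theorem \ref{T:known}(ii), and we can now prove
it for $\SL(3)$.

\begin{corollary}\label{C:katsylo}
Let $V$ be a generically free representation of $G=\SL(3)$, of dimension
$n$. Then $V$ is $G$-equivariantly birational to $G\times\C^{n-8}$,
where $G$ acts by translations on the first factor and trivially on the
second. In particular the equivariant birational type of $V$ depends
only on $n$.
\end{corollary}

\proof A dense open set of $V$ is a principal $G$-bundle over a variety
with function field $\C(V)^G$. Principal $\SL(3)$-bundles are locally
trivial in the Zariski topology, and the base is rational by Theorem
\ref{T:main}.
\qed

Together with Lemma \ref{L:cone}, Theorem \ref{T:main} also gives the
following.

\begin{corollary}\label{C:moduli}
Let $V$ be a faithful representation of $G$ with $\dim V>8$, and let $M$
be a birational quotient of $\P(V)$ by $G$. Then $M\times\P^1$ is
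rational.
\end{corollary}

This applies to the moduli space of plane curves of any degree $d\ge4$
prime to $3$, in particular to that of plane octics. It applies also to
the moduli space of foliations of $\P^2$ of degree $e\ge2$, which
corresponds to $V(1,e)$, whenever $e\not\equiv1\pmod3$.

\begin{remark}\rm
In the proof of Prop. \ref{P:criterion} the factor $\P^1$ is the
covariant line $c(f)=0$. To remove it by the same method one would need
a second covariant line, such that both equations are linear along a
common space of dimension two. We do not know whether this can be done
for octics.
\end{remark}

\end{document}
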